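\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cT}{{\cal T}}
\newcommand{\re}{\,{\rm Re}\,}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\dav}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Rotation Invariance and Delocalization in Non-Hermitian Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a particle in a plane, subject to an imaginary vector potential
${\bf h}$ and to statistically isotropic disorder of arbitrary strength. We
prove that the Kubo conductivity of the associated chiral Hamiltonian
perpendicular to ${\bf h}$ equals the parallel conductivity averaged over all
smaller fields. At every complex energy outside a set of zero capacity, it is
positive and finite above a finite threshold field, and it tends to the
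universal value of two Dirac cones as $h\to\infty$. For weak disorder we also
determine the mean square currents of the eigenstates on a torus, uniformly in
its size.
\end{abstract}

\maketitle

An imaginary vector potential can undo Anderson localization. The effect
governs the depinning of flux lines~\cite{HN} and the spreading of populations
in a flow~\cite{NS}, and in one dimension it is understood
rigorously~\cite{GK}. In two dimensions one must also ask whether the states
spread {\it across} the field. Hatano and Nelson argued that they do, using
degenerate perturbation theory~\cite{HN}. Mudry, Simons and Altland
(MSA)~\cite{MSA} linearized the weakly disordered problem about two Dirac
points and found wavefunctions that are critical in both directions. The
purpose of this Letter is to prove conduction in both directions for the full
Schr\"odinger operator, with no gradient expansion and no restriction on the
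strength of the disorder.

In units $\hbar=2m=1$ the Hamiltonian is
\begin{equation}
H=({\bf p}+i{\bf h})^2+V({\bf r}),\qquad {\bf r}\in{\mathbb R}^2 .
\end{equation}
We take $V$ real, with zero mean, finite fourth moment, and a distribution
invariant under translations and rotations. Writing
$\overline{V({\bf r})V(0)}=\int e^{i{\bf Q}\cdot{\bf r}}d\mu({\bf Q})$, we
assume that
\begin{equation}
\Gamma=\int |{\bf Q}|^{-1/2}\,d\mu({\bf Q})<\infty .
\end{equation}
This holds whenever the covariance is integrable, for instance for Gaussian
white noise with any isotropic short-distance cutoff. The number $\Gamma$ is
the only measure of disorder that enters our bounds.

Work since MSA has shown why a non-perturbative argument is needed (for a
review see Ref.~\cite{KR}). The conductivity of two-dimensional chiral systems
is not renormalized in perturbation theory~\cite{Gade}, and much is known
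about the corresponding Dirac field theories~\cite{GLL,Dirac}. Yet vortices,
which perturbation theory misses, can localize such systems~\cite{Konig}. A
`quasi-localized' phase, conducting in one direction only, has been proposed
for chiral systems with a weak topological index~\cite{QL}, and
direction-dependent localization has been reported for non-reciprocal
lattices~\cite{SH}. The rigorous results of Goldsheid and Sodin in higher
dimensions~\cite{GS} concern the localized side of the transition. We know of
no earlier proof of transverse conduction in the present model.

As usual~\cite{Herm,MSA}, for a complex energy $z$ we set $D=H-z$ and
\begin{equation}
\cH=\begin{pmatrix}0&D\\ D^\dagger&0\end{pmatrix},\qquad
\cG=(i\eta-\cH)^{-1},\quad\eta>0 .
\label{herm}
\end{equation}
The zero modes of $\cH$ are the right and left eigenfunctions of $H$ at $z$.
Their spreading along a unit vector ${\bf n}$ is measured by the Kubo
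conductivity~\cite{Kubo} of the infinite system,
\begin{equation}
\sigma^\eta_{\bf n}=\eta^2\int d^2r\,({\bf n}\cdot{\bf r})^2\,
\overline{{\rm tr}\,|\cG({\bf r},0)|^2},
\label{kubo}
\end{equation}
in units of $e^2/\pi\hbar$. The subscripts $\|$ and $\perp$ refer to the
direction ${\bf e}$ of ${\bf h}=h{\bf e}$. We write $\sigma_\perp$ for the
limit of $\sigma_\perp^\eta$ as $\eta\to0$. Should the limit not exist, our
statements apply to every limit point.

It is convenient to parametrize the energy as
\begin{equation}
z=E+\zeta^2,\qquad \zeta=\kappa+ih,\qquad d^2z=2h\,dE\,d\kappa ,
\label{param}
\end{equation}
with $E$ and $\kappa$ real. The clean spectrum is the parabolic region
$E\equiv q^2\ge0$, and the Dirac points lie at
$(p_\perp,p_\|)=(\pm q,\kappa)$. For a reference field $h_0>0$ we shall use the
energy window
\begin{equation}
W=\{E_0\le\re z\le E_0+h_0^2,\ \ |\!\im z|\le h_0^2\}.
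\end{equation}
Unless otherwise stated, $C$ and $c$ denote positive absolute constants, which
may change from line to line. We prove four statements.

(a) {\it For all $z$ and all $h,\eta>0$,}
\begin{equation}
\sigma^\eta_\perp(z,h)=\frac1h\int_0^h\sigma^\eta_\|(z,h')\,dh' .
\label{ward}
\end{equation}

(b) {\it For every $z$ outside a set of zero logarithmic capacity there is a
threshold $0\le h_c(z)<\infty$ such that}
\begin{equation}
\begin{array}{ll}
\sigma_\perp=0,& 0<h<h_c,\\[2pt]
0<\sigma_\perp<\infty,& h>h_c,\\[2pt]
\sigma_\perp=1/\pi+O(1/h),\quad& h\to\infty .
\end{array}
\label{thr}
\end{equation}
{\it For such $z$ the limit $\eta\to0$ exists at all but countably many $h$.}
A set of zero capacity has Hausdorff dimension zero, so almost every real
energy is covered as well.

(c) {\it Let $h=h_0$, $E_0\ge2h_0^2$ and $0<\theta<1$. The energies at which
$|\pi h\sigma_\perp/q-1|>\theta$ fill a fraction of $W$ not larger than}
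\begin{equation}
C\exp\left(-c\,\theta^2E_0^{1/2}h_0^{5/2}/\Gamma\right).
\label{frac}
\end{equation}
{\it Moreover, for every $h>0$ and every sufficiently large disc $B$ about
the origin, $\liminf_{\eta\to0}\int_B\sigma_\|^\eta\,d^2z>0$.}

The last statement concerns a single sample. Let $V$ be any bounded real
function of zero mean on an $L\times L$ torus, with Fourier coefficients
$V_{\bf Q}$, and put
$\Gamma=\sum_{{\bf Q}\ne0}|V_{\bf Q}|^2|{\bf Q}|^{-1/2}$. For samples of a field
with integrable covariance, the mean of $\Gamma$ is bounded in $L$. Twist the
boundary conditions by ${\bf p}\to{\bf p}+{\bf a}$. Let $z_n$ be the
eigenvalues and ${\bf v}_n=\partial z_n/\partial{\bf a}$ their
currents~\cite{HN}. Denote by $\dav{\cdots}$ the average over $n$, ${\bf a}$,
${\bf e}$ and $h$ with a weight
$f(z_n,h)=f_0((z_n-E_0)/h_0^2,h/h_0)$ supported in $W\times[h_0,2h_0]$. Here
$f_0\ge0$ is a fixed smooth bump function.

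(d) {\it If $E_0\ge2h_0^2$ and
$\epsilon\equiv\Gamma E_0^{1/2}h_0^{-9/2}\le c$, then}
\begin{equation}
\dav{|v_\|-2\zeta|^2}\le C\epsilon h_0^2,\quad
\left|\dav{|v_\perp/2q|^2}-1\right|\le C\epsilon .
\label{curr}
\end{equation}
{\it The constants depend only on $f_0$, and not on $L$.}

All four statements follow from properties of the logarithmic determinant per
unit area, which we now construct. We take $V$ bounded, and remove this
restriction in note~\cite{unb}. Enlarge the family of operators to
\begin{equation}
D=({\bf p}+{\bf k})^2+\lambda V-z,\qquad{\bf k}={\bf a}+i{\bf h},
\end{equation}
which is holomorphic in $(z,{\bf k},\lambda)\in{\mathbb C}^4$. The physical
coupling is $\lambda=1$. Let $\cV$ be the part of $\cH$ containing $V$, let
$\cG_0$ be the Green function at $\lambda=0$, and put
\[
d({\bf p})=({\bf p}+{\bf k})^2-z,\qquad g=(|d|^2+\eta^2)^{-1/2}.
\]
Then $\cG_0$ is $g$ times a unitary matrix depending on ${\bf p}$.

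Translation-covariant random operators carry a trace per unit area $\cT$, with
norm $\|X\|_2^2=\cT X^\dagger X=\int d^2r\,\overline{{\rm tr}|X({\bf r},0)|^2}$
\cite{trace}. We use two standard facts. First, if $\|Y\|_2<\infty$ and a
bounded sequence $X_n$ converges strongly together with its adjoints, then
$X_nY$ and $YX_n$ converge in $\|\cdot\|_2$. Second, on the range of a
projection of finite trace, $\cT\ln X^\dagger X$ is additive over products of
invertible operators~\cite{FK}.

Let $\Pi$ project onto $|{\bf p}|<\Lambda$, and write $X_\Lambda=\Pi X\Pi$.
Taking the trace on the range of $\Pi$, define
\begin{align}
\Phi^\Lambda_\eta&=\tfrac12\cT\ln(D_\Lambda^\dagger D_\Lambda+\eta^2)-c_\Lambda,
\label{phi}\\
c_\Lambda&=\int_{|{\bf p}|<\Lambda}\frac{d^2p}{(2\pi)^2}\ln p^2
-\frac{\re z}{2\pi}\ln\Lambda+\frac{\re{\bf k}^2}{4\pi}.\nonumber
\end{align}
The counterterm $c_\Lambda$ is the real part of a holomorphic function.

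For $\lambda=0$, the integrand $\frac12\ln(|d|^2+\eta^2)$ has angular average
$\ln p^2-\re z/p^2+O(p^{-3})$, so the limit $\Lambda\to\infty$ exists. At
${\bf a}=0$ the integrand itself is $\ln p^2+O(p^{-2})$. Switching on
${\bf a}$ displaces the disc of integration and adds
${\bf a}^2/4\pi+O(1/\Lambda)$, whose leading part is cancelled by the last
term of $c_\Lambda$. The clean limit thus depends on ${\bf k}$ only through
$h$.

For general $\lambda$, put $K=g^{-1/2}\cG_0\cV g^{1/2}$. By additivity, the
disorder changes $\Phi^\Lambda_\eta$ by
$\frac14\cT\ln[(1-K_\Lambda)^\dagger(1-K_\Lambda)]$. Here $\cT K_\Lambda=0$
because $\overline V=0$. Since $g=O(p^{-2})$, we have $K_\Lambda\to K$ both in
operator norm and in $\|\cdot\|_2$. The identity
\[
(1-K)^{-1}=1+g^{-1/2}\cG_0(\cV+\cV\cG\cV)g^{1/2}
\]
and its cutoff version bound the inverses uniformly in $\Lambda$. Hence
$\Phi_\eta^\Lambda$ converges locally uniformly to a function $\Phi_\eta$,
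with
\begin{equation}
\Phi_\eta-\Phi_\eta|_{\lambda=0}
=\tfrac14\cT[\ln(1+Z)-Z]+\tfrac14\|K\|_2^2 ,
\label{det2}
\end{equation}
where $1+Z=(1-K)^\dagger(1-K)$. The right side is unchanged by conjugation
with $e^{i{\bf a}\cdot{\bf r}}$ and, by isotropy, under rotations. So
$\Phi_\eta$, too, depends on ${\bf k}$ only through $h$.

Next let the parameters depend holomorphically on a variable $t$, and denote
$\partial_t$ by a dot. Put $R=(D^\dagger D+\eta^2)^{-1}$ and
$R'=(DD^\dagger+\eta^2)^{-1}$. At finite $\Lambda$ (whose index we suppress)
we have $\partial_t\Phi_\eta=\frac12\cT RD^\dagger\dot D-\partial_tc_\Lambda$.
Applying $4\partial_{t^*}$ and using $1-DRD^\dagger=\eta^2R'$ gives
\begin{equation}
\nabla_t^2\Phi_\eta=2\eta^2\cT R\dot D^\dagger R'\dot D
=2\eta^2\left\|\cG\begin{pmatrix}0&\dot D\\0&0\end{pmatrix}\cG\right\|_2^2 .
\label{levi}
\end{equation}
Thus $\Phi^\Lambda_\eta$ and its limit $\Phi_\eta$ are subharmonic on every
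complex curve, i.e., {\it plurisubharmonic}~\cite{pot}.

For $\dot\lambda=0$, Eq.~(\ref{levi}) survives the removal of the cutoff.
Indeed, the operator inside the norm is $(1+\cG\cV)M(1+\cV\cG)$, where
$M=O(p^{-3})$ is its clean version and $\|M\|_2<\infty$. The outer factors are
bounded and converge strongly with their adjoints. The limit is continuous in
the parameters, so $\nabla_{\bf h}\Phi_\eta$ is continuously differentiable in
$(z,{\bf h})$.

Choose $\dot{\bf k}={\bf n}$ and $\dot z=0$. Then
$[{\bf n}\cdot{\bf r},D]=i\dot D$ and
$[{\bf n}\cdot{\bf r},\cG]=\cG[{\bf n}\cdot{\bf r},\cH]\cG$, so the right side
of Eq.~(\ref{levi}) is the conductivity (\ref{kubo}). Because $\Phi_\eta$ does
not depend on ${\bf a}$, the left side is
$({\bf n}\cdot\nabla_{\bf h})^2\Phi_\eta$. For a radial function this means
\begin{equation}
\sigma^\eta_\|=\partial_h^2\Phi_\eta,\qquad
\sigma^\eta_\perp=h^{-1}\partial_h\Phi_\eta ,
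\label{hess}
\end{equation}
which proves (a). The mechanism is the one behind the relation
$\chi_\perp=M/H$ for an isotropic magnet. Convexity of logarithmic
determinants in an imaginary gauge field is familiar from Jensen's formula and
the Ronkin function~\cite{Ronkin}.

As $\eta\downarrow0$, $\Phi_\eta$ decreases to a plurisubharmonic function
$\Phi$, which may take the value $-\infty$. Its clean version $\Phi_0$ is
finite. We put $\nu^\eta=\nabla_z^2\Phi_\eta/2\pi$, whose limit $\nu$ is the
density of states in the sense of Brown~\cite{FK}. For $\lambda=0$ and $q>0$,
the right side of Eq.~(\ref{levi}) tends to
$(2\pi)^{-1}\int d^2p\,\delta^2(d)|\dot d|^2$. The Jacobian at each Dirac
point is $4qh$. Together with Eq.~(\ref{hess}) this gives
\begin{equation}
\nu_0=\frac1{8\pi^2qh},\qquad \partial_h\Phi_0=\frac q\pi .
\label{clean}
\end{equation}

We now turn to the main difficulty. So far $\Phi$ could be independent of $h$,
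or equal to $-\infty$. To exclude this we must control $w=\Phi-\Phi_0$,
although $D$ has no gap and the Born series need not converge.

An upper bound follows from Eq.~(\ref{det2}), whose first term is not
positive:
\[
w\le\frac{|\lambda|^2}2\int d\mu({\bf Q})\int\frac{d^2p}{(2\pi)^2}
\frac1{|d({\bf p})|\,|d({\bf p}+{\bf Q})|}.
\]
Set ${\bf a}=0$ and write $d=p_\perp^2+b$, with $\im b=2h(p_\|-\kappa)$. Since
$2\re\sqrt b\ge|\!\im b|/|b|^{1/2}$,
\[
\int\frac{dp_\perp}{|p_\perp^2+b|^2}=\frac{\pi}{2|b|\re\sqrt b}
\le\frac\pi{|\!\im b|^{3/2}} .
\]
Apply the Schwarz inequality in $p_\perp$, and then use
$\int dp\,|p|^{-3/4}|p+Q_\||^{-3/4}=C|Q_\||^{-1/2}$. The angular average of
$|Q_\||^{-1/2}$ is finite, and therefore
\begin{equation}
w\le C|\lambda|^2\,\Gamma h^{-3/2}\quad\hbox{for all $z$ and $\lambda$.}
\label{upper}
\end{equation}

The lower bound comes from analyticity. Fix a real $E$ and follow the complex
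curve $z=E+\zeta^2$, ${\bf k}=\zeta{\bf e}$, $\im\zeta>0$, as in Faddeev's
scattering theory~\cite{Faddeev}. On this curve $d=p^2+2\zeta p_\|-E$, which
cannot vanish for $p_\|\ne0$. Hence $\ln|d|$ is harmonic in $\zeta$ for almost
every ${\bf p}$, and so is $\Phi_0$. It follows that $w(\zeta,\lambda)$ is
itself plurisubharmonic.

Subharmonicity in $\lambda$ alone, in the spirit of Herman~\cite{Herman},
would bound $w$ from below only for most couplings. To reach {\it every}
coupling, fix a point $\zeta_1=\kappa_1+ih_1$ with $h_1>0$, put
$\delta_1=\Gamma h_1^{-3/2}$, and define for $\re s>0$
\[
U(s,\lambda)=w(\kappa_1+ih_1s^{3/4},\lambda).
\]
As $\re s^{3/4}\ge|s|^{3/4}\cos(3\pi/8)$, Eq.~(\ref{upper}) gives
$U\le C|\lambda|^2\delta_1|s|^{-9/8}$. This majorant is integrable on vertical
lines, so
\begin{equation}
I(x,\lambda)\equiv\int_{-\infty}^\infty\! U(x+iy,\lambda)\,dy
\le C|\lambda|^2\delta_1x^{-1/8}.
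\label{I}
\end{equation}
By the theorems of Fatou and Fubini, $I(\re s,\lambda)$ is plurisubharmonic
in $(s,\lambda)$. At fixed $\lambda$ it is therefore convex in $x$, or
identically $-\infty$. Being bounded above as $x\to\infty$, it is
non-increasing in either case.

Consequently $I(\infty,\lambda)$ is a decreasing limit of subharmonic
functions of $\lambda$. It vanishes at $\lambda=0$, so it is subharmonic, and
by Eq.~(\ref{I}) it is nowhere positive. The maximum principle forces
$I(\infty,\lambda)\equiv0$. We conclude that
\begin{equation}
I(x,\lambda)\ge0\quad\hbox{for all $x>0$ and all $\lambda$.}
\label{sum}
\end{equation}
This is the key inequality: the negative part of $w$ is controlled by its
positive part, however strong the disorder.

From now on $\lambda=1$. Equation~(\ref{sum}) gives
$\int|U|\,dy\le2\int\max(U,0)\,dy\le C\delta_1x^{-1/8}$. The disc
$|\zeta-\zeta_1|\le h_1/2$ corresponds to a fixed compact subset of $\re s>0$.
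Integrating over $x$, we find that the mean of $|w|$ over this disc is at most
$C\delta_1$.

By the Riesz representation~\cite{pot} we then have, for
$|\zeta-\zeta_1|\le h_1/4$,
\[
\frac{w(\zeta)}{\delta_1}=\int\ln\frac{|\zeta-\zeta'|}{h_1}\,dm(\zeta')+O(1),
\]
where $m$ is a positive measure of mass $\|m\|\le C$ on
$|\zeta'-\zeta_1|\le2h_1/5$. By Jensen's inequality, $e^{c|w|/\delta_1}$ is at
most a constant times an average of $(|\zeta-\zeta'|/h_1)^{-c\|m\|}$. For
$c\|m\|\le1/2$ this is integrable along a line, whence
\begin{equation}
\frac1{h_1}\int_{|\kappa-\kappa_1|<h_1/4}
e^{c|w(\kappa+ih_1)|/\delta_1}\,d\kappa\le C .
\label{line}
\end{equation}

For $h_0/2\le h\le2h_0$ and any real $E_0$, the window $W$ lies in the region
where $|\kappa|\le h_0$ and $E$ ranges over an interval of length $2h_0^2$. We
cover the range of $\kappa$ by a bounded number of intervals, and integrate
Eq.~(\ref{line}) over $E$ using Eq.~(\ref{param}). With
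$\delta=\Gamma h_0^{-3/2}$, the result is
\begin{equation}
\frac1{|W|}\int_W e^{c|\Phi(z,h)-\Phi_0(z,h)|/\delta}\,d^2z\le C .
\label{main}
\end{equation}

We can now prove (b). By Eq.~(\ref{main}), $\Phi(\cdot,h)$ is not identically
$-\infty$, so it is finite outside a set of zero capacity~\cite{pot}. This set
does not depend on $h$, since $\Phi$ is a decreasing limit of convex functions
of ${\bf h}$. Outside it, $\Phi$ is convex and non-decreasing in $h$. By
Eq.~(\ref{hess}), all limit points of $h\sigma_\perp^\eta$ lie between the
left and right derivatives of $\Phi$, and these agree except at countably many
$h$. Define
\[
h_c(z)=\sup\{h\ge0:\ \Phi(z,h)=\Phi(z,0)\}.
\]
Then $\sigma_\perp=0$ below $h_c$, while above it
\begin{equation}
0<\frac{\Phi(z,h)-\Phi(z,0)}{h^2}\le\sigma_\perp<\infty .
\end{equation}

To show that $h_c$ is finite, fix a disc $B=\{|z|<\rho\}$ and take $h=n$, a
large integer. The disc is covered by two windows of area $2n^4$. By
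Eq.~(\ref{main}) and Jensen's inequality,
$\int_B|w(z,n)|\,d^2z=O(n^{-3/2}\ln n)$. By Eqs.~(\ref{clean}) and
(\ref{upper}), the functions
\[
u_n=w(z,n)+Cn^{-2}(|z|^2-\rho^2)-C\Gamma n^{-3/2}
\]
are subharmonic and non-positive on $B$. Their integrals are summable, so
$\sum_nu_n$ is subharmonic and is finite outside a set of zero capacity.
Exhausting the plane by discs, we obtain $w(z,n)\to0$ outside such a set.
For $n\le h<n+1$, convexity gives
\[
\Phi(z,n)-\Phi(z,n\!-\!1)\le h\sigma_\perp\le\Phi(z,n\!+\!2)-\Phi(z,n\!+\!1).
\]
Since $q=h+O(1/h)$, both bounds equal $h/\pi+O(1)$. This completes the proof
of (b).

For (c), let $E_0\ge2h_0^2$. On $W\times[h_0/2,2h_0]$, $q$ is comparable to
$E_0^{1/2}$, and at fixed $z$ we have $\partial_hq=|\zeta|^2/qh\le Cq/h_0$.
Take $\theta\le1/2$. By Eq.~(\ref{main}) and Chebyshev's inequality, outside
a fraction (\ref{frac}) of $W$ we have $|w|\le\theta^2E_0^{1/2}h_0$ at the
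three fields $h_0$ and $(1\pm\theta)h_0$. The quantity $h_0\sigma_\perp$ lies
between the two corresponding difference quotients of $\Phi$, and each of
these is $q/\pi+O(\theta q)$. Rescaling $\theta$ gives the first claim.

For the second claim, note that Eq.~(\ref{levi}) is a non-negative Hermitian
form in $(\dot z,\dot k_\|)$. Its determinant is non-negative, which reads
\begin{equation}
h^2|\nabla_z\sigma^\eta_\perp|^2\le2\pi\nu^\eta\sigma^\eta_\| .
\label{cs}
\end{equation}
The integrals $\int_B\nu^\eta$ stay bounded, since $\Phi_\eta\to\Phi$ locally
in $L^1$. Suppose that $\int_B\sigma_\|^\eta\to0$ along a sequence. Then
Eq.~(\ref{cs}) and the Poincar\'e inequality show that $\sigma_\perp^\eta$
minus its mean tends to zero in $L^1(B)$. This contradicts the first claim as
soon as $B$ contains two high-energy windows with very different values of
$q$.

Finally we prove (d). Extend the sample periodically, then translate and
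rotate it at random. The resulting ensemble satisfies our assumptions, with
the stated $\Gamma$; ergodicity was never used. By Bloch's theorem
$\cT=L^{-2}\langle{\rm Tr}\cdots\rangle$, where the brackets average over
${\bf a}$ and ${\bf e}$. As $\eta\to0$, Eq.~(\ref{levi}) becomes~\cite{PL}
\begin{equation}
\nabla_t^2\Phi=\frac{2\pi}{L^2}\Big\langle\sum_n\delta^2(z-z_n)\,
|\dot z-{\bf v}_n\cdot\dot{\bf k}|^2\Big\rangle ,
\label{pl}
\end{equation}
an identity between measures in $(z,h)$.

Let $[X]=h_0^{-5}\int fX\,d^2z\,dh$. By Eq.~(\ref{main}), the mean of $|w|$
over $W\times[h_0,2h_0]$ is $O(\delta)$. We use Eq.~(\ref{pl}) in three
directions $(\dot z,\dot{\bf k})$, each time moving the derivatives from $w$
onto the weight.

The direction $(1,0)$ gives the weighted number of states,
\[
[2\pi\nu]=[2\pi\nu_0]+O(\delta/h_0^4)=[2\pi\nu_0]\,(1+O(\epsilon)),
\]
because $[\nu_0]$ is of order $1/(E_0^{1/2}h_0)$.

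The direction $(0,{\bf e}_\perp)$ gives, by Eqs.~(\ref{hess}) and
(\ref{clean}),
\[
[2\pi\nu]\,\dav{|v_\perp/2q|^2}=\Big[\frac{\partial_h\Phi}{4q^2h}\Big]
=[2\pi\nu_0]+O\Big(\frac\delta{E_0h_0^2}\Big).
\]

The direction $(2\zeta,{\bf e})$ is tangent to the curves on which $\Phi_0$ is
harmonic. In the coordinates $(E,\kappa,h)$ it gives
\[
[2\pi\nu]\,\dav{|v_\|-2\zeta|^2}=[(\partial_\kappa^2+\partial_h^2)w]
=O(\delta/h_0^2).
\]
Dividing the last two equations by the first yields Eq.~(\ref{curr}).

To interpret (d), recall that the current density built from the left and
right eigenfunctions of a simple eigenvalue is divergence free. The state
therefore carries the flux $v_{n\mu}/L$ through {\it every} line
$r_\mu={\rm const}$, and its current would be exponentially small if this
density were exponentially localized. By Eq.~(\ref{curr}), all but a fraction
$O(\epsilon)$ of the states have $|v_\||\ge h_0$. The mean square transverse
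current keeps its clean value up to a relative error $O(\epsilon)$, however
large the system.

To summarize, rotation invariance ties conduction across the field to
conduction along it. By Eq.~(\ref{ward}), no interval of fields can have
$\sigma_\|>0$ and $\sigma_\perp=0$, so the isotropic model has no
quasi-localized phase in this sense. Equations~(\ref{thr}) and (\ref{frac})
show that the transverse conductivity of the Dirac cones identified by MSA is
asymptotically exact in three separate limits: weak disorder, strong field,
and high energy. In the last limit the field may be arbitrarily small and the
disorder arbitrarily strong. Indeed, summing Eq.~(\ref{frac}) over windows
shows that $\sigma_\perp$ vanishes on at most a finite area of the half-strip
$\re z>0$, $|\!\im z|\le h^2$.

Several questions remain open. A positive, finite conductivity is what one
expects of a critical metal, but we have not computed the multifractal
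exponents of the wavefunctions. Equation~(\ref{curr}) controls the transverse
current only in mean square. White noise without a cutoff has $\Gamma=\infty$
and is not covered. Lastly, we do not know whether the exceptional set in (b)
is empty for Gaussian disorder.

\end{document}
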